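\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\boldf}{\boldsymbol{f}}
\newcommand{\boldy}{\boldsymbol{y}}
\newcommand{\boldx}{\boldsymbol{x}}
\newcommand{\boldK}{\boldsymbol{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}{Assumption}

\begin{document}
\title{A Two-Moment Proof of Optimal Testing by Early Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Cheng showed that kernel gradient descent, stopped at a suitable time, yields a minimax optimal nonparametric test. Their proof passes through a central limit theorem, local Rademacher complexities and the concentration of empirical eigenvalues. In this paper, we derive their power theorem from one use of Chebyshev's inequality and one use of the Cauchy--Schwarz inequality. The theorem then holds for every kernel, sample size, iteration and design, with an explicit constant. A trace inequality gives the optimal rates for polynomial and exponential eigendecay, again for every design. The same two moments prove that the stopping rule is sharp under polynomial decay. Under exponential decay, we show that the original sharpness claim is false and prove a corrected version.
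\end{abstract}

\noindent{\bf Key Words:} Chebyshev's inequality, early stopping, kernel matrix, nonparametric testing, separation rate.

\section{Introduction}
Gradient descent in a reproducing kernel Hilbert space is regularized by its number of iterations, and a proper choice of this number gives optimal estimation (\cite{RWY}). Liu and Cheng \cite{LC} obtained the counterpart for testing. Their main theorem, Theorem 3.3 of \cite{LC}, states that a Wald-type test built on the $t$-th iterate detects all smooth signals above a separation rate $d_{n,t}$, and that this rate is best at a data-dependent time $T^*$. Their Corollaries 3.4 and 3.5 identify the best rate as the minimax one.

The proof in \cite{LC} has several layers. The power bound calls on the null limit distribution. That limit calls on a local Rademacher complexity bound for the empirical eigenvalues, taken from \cite{LSC}. The corollaries need, in addition, the concentration of individual eigenvalues. The conclusions are therefore asymptotic, and hold only on a random set of designs.

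In this paper, we remove all of these layers from the power theorem and the optimal rates. Two observations suffice. First, if the standardized statistic has mean $\rho$, then its variance is at most $1+3\rho$, {\it whatever the spectrum of the kernel matrix}. So there is no need to know that the null law is nearly Gaussian, or that many eigenvalues are large. The complete proof of the main theorem is Section \ref{pf:power}, and it uses no auxiliary lemma. Second, attaining a rate needs only an {\it upper} bound on the tail of the empirical spectrum. With bounded eigenfunctions, this is a deterministic trace inequality. Randomness of the design matters only for the null limit and for lower bounds, where Hoeffding's inequality is enough. We include those results too, so that the testing theory of \cite{LC} is covered from first principles. Two statements of \cite{LC} need correction, and we give counterexamples for both.

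The individual tools are known. Mean--variance analysis of quadratic tests is classical; see \cite{IS}. The closest argument we know is that of Marteau and Math\'e \cite{MM}, who give finite-sample power bounds for quantile-calibrated tests based on linear regularization in white noise. They bound the cross term by an operator norm, as we do, and then apply two exponential deviation inequalities. The three-term expansion of the statistic is in \cite{LC}. Our shrinkage and bias bounds, and the comparison of consecutive total step sizes, are variants of those in \cite{RWY}. Truncating the Mercer expansion to control empirical eigenvalues follows Braun \cite{Braun}, and \cite{VKP} used this truncation to obtain bounds valid for all designs; see also \cite{JAT}. Recent work on kernel tests with spectral or gradient-flow regularization, such as \cite{HS}, \cite{SLZ} and \cite{Yao}, concerns other statistics.

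\section{Background and Problem Formulation}
The setting and most of the notation are those of \cite{LC}. Constants implied by $\lesssim$ and $\asymp$ do not depend on $n$, $t$ or the design. We write $a\ll b$ when $a/b\to0$ for positive $a,b$.

\subsection{Regression in reproducing kernel Hilbert spaces}
We observe
$$
y_i=f(x_i)+\epsilon_i,\qquad i=1,\dots,n,
$$
where the $x_i$ are i.i.d.\ with law $P_X$, and $\epsilon\sim N(0,\sigma^2I)$ is independent of the design $\boldx=(x_1,\dots,x_n)$. As in the proofs of \cite{LC}, we set $\sigma=1$; another known value only changes constants. The function $f$ lies in the ball $\cB=\{f\in\cH:\|f\|_{\cH}\le C\}$ of a Hilbert space with reproducing kernel
$$
K(x,x')=\sum_{j\ge1}\mu_j\phi_j(x)\phi_j(x'),\qquad \mu_1\ge\mu_2\ge\dots\ge0,
$$
where the $\phi_j$ are orthonormal in $L^2(P_X)$.

\begin{Assumption}\label{A1}
$\sup_{j,x}|\phi_j(x)|\le c_K<\infty$.
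\end{Assumption}

A polynomial decay kernel (PDK) has $\mu_j\asymp j^{-2m}$ with $m>1/2$, so that the eigenvalues are summable. An exponential decay kernel (EDK) has $\mu_j\asymp\exp(-\beta j^p)$ with $\beta,p>0$. Let $\kappa(\eta)=\#\{j:\mu_j\ge1/\eta\}$. For large $\eta$,
\begin{equation}\label{kappa}
\kappa(\eta)\asymp\eta^{1/(2m)}\ \ \text{(PDK)},\qquad \kappa(\eta)\asymp(\log\eta)^{1/p}\ \ \text{(EDK)}.
\end{equation}

Write $\boldf=(f(x_1),\dots,f(x_n))^\top$, $\|v\|_n^2=v^\top v/n$ and $\|f\|_n=\|\boldf\|_n$. The matrix $\boldK=[K(x_i,x_{i'})/n]$ has eigenvalues $\widehat\mu_1\ge\dots\ge\widehat\mu_n\ge0$ and orthonormal eigenvectors $u_1,\dots,u_n$. We exclude $\boldK=0$, since every $f\in\cH$ then vanishes on the design and there is nothing to detect.

\subsection{Gradient descent algorithms}
Starting from $\boldf_0=0$, the fitted values evolve by $\boldf_{t+1}=\boldf_t-\alpha_t\boldK(\boldf_t-\boldy)$. The total step size is $\eta_t=\sum_{\tau<t}\alpha_\tau$.

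\begin{Assumption}\label{A2}
The step sizes are non-increasing, $0<\alpha_\tau\le\min\{1,1/\widehat\mu_1\}$, and $\eta_t\to\infty$ as $t\to\infty$. Moreover, $t_1\ll t_2$ implies $\eta_{t_1}\ll\eta_{t_2}$.
\end{Assumption}

We state asymptotic conditions in terms of $\eta_t$, and Assumption \ref{A2} converts conditions on $t$ into these. The next assumption is needed only for the null limit.

\begin{Assumption}\label{A3}
$\kappa(\eta)\to\infty$ as $\eta\to\infty$.
\end{Assumption}

Each step multiplies the residual $\boldy-\boldf_t$ by $I-\alpha_t\boldK$. Hence
$$
\boldf_t=A_t\boldy,\qquad A_t=I-\prod_{\tau<t}(I-\alpha_\tau\boldK).
$$
The eigenvalue of $A_t$ at $u_j$ is $a_j=1-\prod_{\tau<t}(1-\alpha_\tau\widehat\mu_j)$, which is non-decreasing in $t$. Since $1-\sum b_\tau\le\prod(1-b_\tau)\le e^{-\sum b_\tau}$ for $b_\tau\in[0,1]$,
\begin{equation}\label{filter}
1-e^{-\eta_t\widehat\mu_j}\le a_j\le\min\{1,\eta_t\widehat\mu_j\}.
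\end{equation}

\subsection{Nonparametric testing}
The hypothesis $H_0:f=0$ is tested with $D_{n,t}=\|\boldf_t\|_n^2$. Given $\boldx$, the variables $g_j=u_j^\top\epsilon$ are i.i.d.\ $N(0,1)$, and under $H_0$ we have $D_{n,t}=n^{-1}\sum_ja_j^2g_j^2$. The null mean and variance are thus
$$
\mu_{n,t}=\frac1n\sum_ja_j^2,\qquad \sigma_{n,t}^2=\frac2{n^2}\sum_ja_j^4 .
$$
With $z$ the $1-\alpha/2$ quantile of $N(0,1)$, the test of \cite{LC} is
$$
\phi_{n,t}=I(|Z|\ge z),\qquad Z=\frac{D_{n,t}-\mu_{n,t}}{\sigma_{n,t}} .
$$

\section{Main Results}

\subsection{Stopping rule and separation rate}
The stopping rule of \cite{LC} is
\begin{equation}\label{rule}
T^*=\min\Big\{t\ge1:\frac1{\eta_t}<s_t\Big\},\qquad s_t=\frac1n\sqrt{\sum_{j=1}^n\min\{1,\eta_t\widehat\mu_j\}} .
\end{equation}
Two expressions for the squared separation rate are used interchangeably there. We keep them apart:
$$
d_{n,t}^2=\frac1{\eta_t}+\sigma_{n,t},\qquad \bar d_{n,t}^{\,2}=\frac1{\eta_t}+s_t .
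$$
By (\ref{filter}), $\sigma_{n,t}\le\sqrt2\,s_t$, so a power bound at the rate $d_{n,t}$ implies one at the rate $\bar d_{n,t}$. We abbreviate $\eta_*=\eta_{T^*}$ and $d_n^*=d_{n,T^*}$.

\subsection{Minimax optimal testing}
We begin with the asymptotic level of the test, which is Theorem 3.1 of \cite{LC}. In limit statements, $t$ may depend on $n$ and $\boldx$, and ``almost surely'' refers to the sequence $x_1,x_2,\dots$.

\begin{Theorem}\label{thm:null}
Under Assumptions \ref{A1}--\ref{A3} and $H_0$, let $n\to\infty$ and $\eta_t\to\infty$. Then, almost surely, the law of $Z$ given $\boldx$ converges to $N(0,1)$. The unconditional law has the same limit.
\end{Theorem}

The main theorem follows. Its proof does not use Theorem \ref{thm:null}.

\begin{Theorem}\label{thm:power}
Under Assumption \ref{A2}, the following hold for every kernel, every $n$ and every design.
\begin{enumerate}[$(a)$]
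\item Let $0<\varepsilon<1$ and $C_\varepsilon^2=\max\{C^2,\,2z,\,16/\varepsilon\}$. Then
$$
\inf_{t\ge1}\ \inf_{\substack{f\in\cB\\ \|f\|_n\ge C_\varepsilon d_{n,t}}}P_f(\phi_{n,t}=1\,|\,\boldx)\ge1-\varepsilon .
$$
\item The time $T^*$ minimizes the separation rate $\bar d_{n,t}$ up to a factor of two:
$$
\frac1{\eta_*}\le\inf_{t\ge1}\bar d_{n,t}^{\,2}\le\bar d_{n,T^*}^{\,2}\le\frac4{\eta_*}.
$$
\end{enumerate}
\end{Theorem}

Part $(a)$ contains Theorem 3.3$(a)$ of \cite{LC}, which also requires Assumptions \ref{A1} and \ref{A3}, large $n$ and $t$, and a design outside an event of probability $e^{-c\kappa(\eta_t)}$. Part $(b)$ is Theorem 3.3$(b)$ of \cite{LC}, where rates are identified up to constants. For PDK and EDK, the next corollary gives the same optimality for $d_{n,t}$. For a general kernel it is false for $d_{n,t}$; see Proposition \ref{prop}$(b)$.

To state the explicit rates, put
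$$
r_n=n^{-4m/(4m+1)}\ \ \text{(PDK)},\qquad r_n=n^{-1}(\log n)^{1/(2p)}\ \ \text{(EDK)},\qquad k_n=\kappa(1/r_n).
$$
By (\ref{kappa}), $k_n\asymp n^{2/(4m+1)}$ or $k_n\asymp(\log n)^{1/p}$, respectively. In both cases $r_n\asymp\sqrt{k_n}/n$.

\begin{Corollary}[PDK and EDK]\label{cor}
Let $K$ be a PDK or an EDK, let Assumptions \ref{A1} and \ref{A2} hold, and let $n$ be large.
\begin{enumerate}[$(a)$]
\item Let $t=T^*$, or let $\eta_t\asymp1/r_n$. For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon'$ such that, for every design,
$$
\inf_{\substack{f\in\cB\\ \|f\|_n\ge C_\varepsilon'\sqrt{r_n}}}P_f(\phi_{n,t}=1\,|\,\boldx)\ge1-\varepsilon .
$$
\item In the PDK case, assume $m>3/4$. For some constant $c>0$, with probability at least $1-e^{-cn/k_n^2}$,
$$
1/\eta_*\asymp(d_n^*)^2\asymp\inf_{t\ge1}d_{n,t}^2\asymp r_n .
$$
\end{enumerate}
\end{Corollary}

This contains Corollaries 3.4 and 3.5 of \cite{LC}, which assume $m>3/2$ and $p\ge1$. Indeed, $n/k_n^2$ has order $n^{(4m-3)/(4m+1)}\ge n^{(2m-3)/(2m-1)}$ for PDK and $n(\log n)^{-2/p}$ for EDK. As in \cite{LC}, we refer to \cite{Ingster} and \cite{WW} for the minimax lower bounds that match $\sqrt{r_n}$. They play no role in our proofs.

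\subsection{Sharpness of the stopping rule}
Theorem 3.6 of \cite{LC} asserts, for PDK and EDK, that the power at separation $d_n^*$ drops to the level whenever $t\ll T^*$ or $t\gg T^*$. The argument there uses $m>3/2$ or $p\ge1$, and also $t\to\infty$ through the null limit. We recover the assertion for PDK and correct it for EDK.

\begin{Theorem}\label{thm:sharp}
Under Assumptions \ref{A1} and \ref{A2}, let $n\to\infty$ and $\eta_t\to\infty$. Suppose that one of the following holds.
\begin{enumerate}[$(a)$]
\item $K$ is a PDK with $m>3/4$, and either $\eta_t\ll\eta_*$ or $\eta_t\gg\eta_*$.
\item $K$ is an EDK with $p\ge1$, and either $\log(\eta_*/\eta_t)\gg(\log n)^{1-1/p}$ or $\log\eta_t\gg\log n$.
\end{enumerate}
Then for every $C_1>0$, almost surely,
$$
\limsup_{n\to\infty}\pi_{n,t}\le\alpha,\qquad\text{where}\quad \pi_{n,t}=\inf_{\substack{f\in\cB\\ \|f\|_n\ge C_1d_n^*}}P_f(\phi_{n,t}=1\,|\,\boldx).
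$$
\end{Theorem}

For $p=1$, the first condition in $(b)$ is just $\eta_t\ll\eta_*$. The next proposition shows that our other departures from the statements of \cite{LC} are forced. It is not used in any other proof.

\begin{Proposition}\label{prop}
Use the constant step size $\min\{1,1/\sup_xK(x,x)\}$, so that $\eta_t\asymp t$.
\begin{enumerate}[$(a)$]
\item Let $K$ be an EDK satisfying Assumption \ref{A1}, and let $t=n^2$. Then, almost surely, $t\gg T^*$ and $\liminf\pi_{n,t}>\alpha$ for every $C_1>0$. If $p>1$, the same inequality holds along a subsequence of sample sizes for some $t\to\infty$ with $t\ll T^*$.
\item There is a kernel satisfying Assumptions \ref{A1} and \ref{A3} for which $d_n^*/\inf_td_{n,t}\to\infty$ in probability.
\end{enumerate}
\end{Proposition}

By $(b)$ and Theorem \ref{thm:power}$(b)$, the relation $\sigma_{n,t}\asymp s_t$ in Lemma 3.2 of \cite{LC} does not hold for general kernels.

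\section{Discussion}
The power of the early-stopped test is governed by one number, $\rho=\|A_t\boldf\|_n^2/\sigma_{n,t}$. Detection follows when $\rho$ is large, and sharpness follows when one alternative has $\rho\to0$. The proof of Theorem \ref{thm:power}$(a)$ uses gradient descent only through $0\le a_j\le1$ and $\widehat\mu_j(1-a_j^2)\le1/\eta_t$. It therefore also covers kernel ridge regression with penalty $\lambda$, with $2\lambda$ in place of $1/\eta_t$. For EDK, stopping late is almost harmless: Lemma \ref{lem}$(a)$ gives $d_{n,t}^2\lesssim r_n$ throughout $1/r_n\le\eta_t\le n^b$, for any fixed $b$. We have not revisited the by-product of \cite{LC} on estimation.

\section{Proof}
Moments and probabilities involving $\epsilon$ are conditional on $\boldx$. All facts about empirical eigenvalues are collected in Lemma \ref{lem}, which is proved at the end from Assumption \ref{A1} and (\ref{filter}).

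\subsection{Proof of Theorem \ref{thm:null}}
Under $H_0$, $Z=\sum_ja_j^2(g_j^2-1)/(n\sigma_{n,t})$ is a sum of independent centered terms with total variance one. Since $a_j^6\le a_j^4$, their third absolute moments sum to $O(1/(n\sigma_{n,t}))$. By Lemma \ref{lem}$(b)$ and Assumption \ref{A3}, $n\sigma_{n,t}\to\infty$ almost surely. Lyapunov's central limit theorem gives the conditional limit, and bounded convergence gives the unconditional one. \qed

\subsection{Proof of Theorem \ref{thm:power}}\label{pf:power}
$(a)$ Put $\rho=\|A_t\boldf\|_n^2/\sigma_{n,t}$. Expanding $D_{n,t}=\|A_t(\boldf+\epsilon)\|_n^2$ gives
\begin{equation}\label{split}
Z=\rho+Z_0+L,\qquad Z_0=\frac{\|A_t\epsilon\|_n^2-\mu_{n,t}}{\sigma_{n,t}},\qquad L=\frac{2\epsilon^\top A_t^2\boldf}{n\sigma_{n,t}} .
\end{equation}
The variables $Z_0$ and $L$ are centered. They are uncorrelated, because $Z_0$ is even in $\epsilon$ and $L$ is odd. We have $\Var Z_0=1$, and since $n\sigma_{n,t}\ge\sqrt2\max_ja_j^2$,
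\begin{equation}\label{varL}
\Var L=\frac{4\|A_t^2\boldf\|_n^2}{n\sigma_{n,t}^2}\le\frac{4\max_ja_j^2}{n\sigma_{n,t}}\,\rho\le3\rho .
\end{equation}
If $\rho\ge C_\varepsilon^2$, then $\rho\ge\max\{1,2z\}$, and Chebyshev's inequality yields
$$
P_f(|Z|<z\,|\,\boldx)\le\frac{1+3\rho}{(\rho/2)^2}\le\frac{16}{\rho}\le\varepsilon .
$$

It remains to show that $\rho\ge C_\varepsilon^2$. For $f\in\cB$ and $v\in\mathbb R^n$, the Cauchy--Schwarz inequality gives
$$
(v^\top\boldf)^2=\Big\langle f,\sum_iv_iK(x_i,\cdot)\Big\rangle_{\cH}^2\le C^2n\,v^\top\boldK v .
$$
Take $v=B\boldf$, where $B\succeq0$ commutes with $\boldK$. Since $B\boldK B\preceq\|B\boldK\|_{\rm op}B$, we get
\begin{equation}\label{CS}
\boldf^\top B\boldf/n\le C^2\|B\boldK\|_{\rm op}.
\end{equation}
For $B=I-A_t^2$, (\ref{filter}) shows that the eigenvalues of $B\boldK$ are $\widehat\mu_j(1-a_j^2)\le2\widehat\mu_je^{-\eta_t\widehat\mu_j}\le1/\eta_t$. Therefore
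\begin{equation}\label{bias}
\|A_t\boldf\|_n^2\ge\|f\|_n^2-C^2/\eta_t .
\end{equation}
If $\|f\|_n^2\ge C_\varepsilon^2(1/\eta_t+\sigma_{n,t})$, the right side is at least $C_\varepsilon^2\sigma_{n,t}$, as required.

\medskip\noindent
$(b)$ For $t\le T^*$ we have $1/\eta_t\ge1/\eta_*$, and for $t\ge T^*$ we have $s_t\ge s_{T^*}>1/\eta_*$. This proves the lower bound. Next, $s_t\le n^{-1/2}$ forces $\eta_*>\sqrt n\ge\eta_1$, so $T^*\ge2$. The steps are non-increasing, so $\eta_*\le2\eta_{T^*-1}$. As the rule has not stopped at $T^*-1$,
\begin{equation}\label{over}
s_{T^*}\le\sqrt2\,s_{T^*-1}\le\frac{\sqrt2}{\eta_{T^*-1}}\le\frac{2\sqrt2}{\eta_*}.
\end{equation}
The upper bound follows from $1+2\sqrt2<4$. \qed

\subsection{Proof of Corollary \ref{cor}}
$(a)$ By Theorem \ref{thm:power}$(a)$, it suffices to show $d_{n,t}^2\lesssim r_n$. Lemma \ref{lem}$(a)$ gives $s_t\lesssim\sqrt{\kappa(\eta_t)}/n$, which settles the case $\eta_t\asymp1/r_n$. The same bound applies at $T^*$, because $\eta_*>\sqrt n$. Thus either $1/\eta_*\le r_n$, or else $\kappa(\eta_*)\le k_n$ and
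$$
1/\eta_*<s_{T^*}\lesssim\sqrt{k_n}/n\asymp r_n .
$$
In both cases (\ref{over}) gives $(d_n^*)^2\le5/\eta_*\lesssim r_n$.

\medskip\noindent
$(b)$ Since $\eta_*\gtrsim1/r_n$, (\ref{kappa}) gives $\kappa(\eta_*)\gtrsim k_n$. The event $\Omega_{k_n}$ of Lemma \ref{lem}$(b)$ has the stated probability, because $n/k_n^2\gg\log n$. On this event,
\begin{equation}\label{chain}
r_n\lesssim\sigma_{n,T^*}\le4/\eta_*\lesssim r_n .
\end{equation}
Finally, $d_{n,t}^2\ge\min\{1/\eta_*,\sigma_{n,T^*}\}$ for all $t$, since $\eta_t$ and $\sigma_{n,t}$ are non-decreasing in $t$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Fix a design sequence for which the event $\Omega_{\ell_n}$ of Lemma \ref{lem}$(b)$ holds for all large $n$. Since $k_n\ll\ell_n$, (\ref{chain}) holds, and $\delta=C_1d_n^*$ satisfies $\delta^2\asymp r_n\asymp1/\eta_*$.

One alternative serves for both early and late stopping. Let $j$ be the last index with $\mu_j\ge2\delta^2/C^2$. Then $j\asymp k_n$, so $\widehat\mu_j\ge\mu_j/2$. Define
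$$
f=\frac{\delta}{\sqrt n\,\widehat\mu_j}\sum_{i=1}^n(u_j)_i\,K(x_i,\cdot).
$$
Then $\boldf=\sqrt n\,\delta u_j$, $\|f\|_n=\delta$ and $\|f\|_{\cH}^2=\delta^2/\widehat\mu_j\le C^2$. By Lemma \ref{lem}$(b)$,
\begin{equation}\label{rho}
\rho=\frac{a_j^2\delta^2}{\sigma_{n,t}}\lesssim a_j^2\sqrt{\frac{k_n}{\min\{\ell_n,\kappa(\eta_t)\}}} .
\end{equation}
It suffices to show $\rho\to0$. Indeed, (\ref{split}), (\ref{varL}) and Theorem \ref{thm:null} then show that $Z$ converges in law to $N(0,1)$ under $f$, so the power tends to $\alpha$.

{\it Late stopping.} Under the second condition of $(a)$ or $(b)$, (\ref{kappa}) gives $\kappa(\eta_t)\gg k_n$. Since $a_j\le1$, we get $\rho\to0$.

{\it Early stopping.} Put $q=\eta_t\mu_j$. Since $\mu_{j+1}\lesssim1/\eta_*$, we have $q\lesssim(\eta_t/\eta_*)(\mu_j/\mu_{j+1})$. The ratio $\mu_j/\mu_{j+1}$ is bounded for PDK. For EDK it is $\exp\{O(j^{p-1})\}=\exp\{O((\log n)^{1-1/p})\}$. So $q\to0$ under the first condition of $(a)$ or $(b)$. By (\ref{filter}), Lemma \ref{lem}$(a)$ and (\ref{kappa}),
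$$
a_j\le\eta_t\widehat\mu_j\lesssim q,\qquad k_n\asymp j\le\kappa(\eta_t/q)\lesssim\kappa(\eta_t)/q .
$$
Now (\ref{rho}) gives $\rho\lesssim q^{3/2}\to0$. \qed

\subsection{Proof of Proposition \ref{prop}}
The step size is admissible, because $\widehat\mu_1\le\tr\boldK\le\sup_xK(x,x)$.

\medskip\noindent
$(a)$ Fix a design sequence as in the previous proof. Then $T^*\asymp1/r_n$, and every $f$ in the infimum defining $\pi_{n,t}$ has $\|f\|_n^2\gtrsim r_n$. We first show that $\|A_t\boldf\|_n^2\gtrsim r_n$ for all these $f$. For $t=n^2$, this follows from (\ref{bias}).

For $p>1$ we have $\mu_{l+1}/\mu_l\to0$. For each large $l$, choose $n$ with $r_n\asymp\sqrt{\mu_l\mu_{l+1}}$, and take $t=\lceil1/\mu_l\rceil\ll T^*$. Then $l=k_n\le\ell_n$, so (\ref{filter}) gives $a_j\gtrsim1$ for $j\le l$. Apply (\ref{CS}) with $B$ the projection onto the span of $u_{l+1},\dots,u_n$. It gives $\|B\boldf\|_n^2\le C^2\widehat\mu_{l+1}\lesssim\mu_{l+1}\ll r_n$. Hence again $\|A_t\boldf\|_n^2\gtrsim r_n$.

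In both cases $t\le n^2$, so $\sigma_{n,t}\lesssim r_n$ by Lemma \ref{lem}$(a)$. Thus $\rho\ge\rho_0$ for a constant $\rho_0>0$. The first inequality in (\ref{varL}) gives $\Var(L/\rho)\le4/(\rho_0n\sigma_{n,t})\to0$, so $Z=Z_0+\rho(1+o_P(1))$ uniformly in $f$. Passing to subsequences on which $\rho$ converges in $[\rho_0,\infty]$, we obtain
$$
\liminf\pi_{n,t}\ge P(|N(\rho_0,1)|\ge z)>\alpha .
$$

\noindent
$(b)$ Let $P_X$ be uniform on $[0,1]$, with $\phi_1=1$, $\phi_{2l}=\sqrt2\cos2\pi lx$ and $\phi_{2l+1}=\sqrt2\sin2\pi lx$. Take $\mu_{2l}=\mu_{2l+1}$ and $\mu_j\asymp1/(j\log^2(j+1))$. Choose $t$ with $\eta=\eta_t\asymp(n\log n)^{2/3}$, and an odd $k\asymp\eta/\log^2n$. Then $\sqrt k/n\asymp1/\eta$.

Let $R$ be the part of $\boldK$ contributed by the Mercer terms $j>k$. Its trace is $\sum_{j>k}\mu_j\asymp1/\log n$ for every design. Separating off-diagonal from diagonal entries, and averaging over the design,
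$$
\E\tr R^2\le\sum_{j>k}\mu_j^2+\frac{(\tr R)^2}{n}\lesssim\frac{k}{\eta^2}.
$$
Since $\boldK-R$ is positive semidefinite of rank at most $k$, the eigenvalues of $R$ satisfy $\widehat\mu_{j+k}\le\lambda_j(R)\le\widehat\mu_j$. Using (\ref{filter}) and $\min\{1,b\}\ge b-b^2$, we find
$$
\sum_ja_j^4\le k+\eta^2\tr R^2=O_P(k),\qquad n^2s_t^2\ge\eta\tr R-\eta^2\tr R^2\gtrsim k\log n,
$$
the last bound with probability tending to one. The first bound gives $d_{n,t}^2=O_P(1/\eta)$. The second gives $\eta s_t\gtrsim\sqrt{\log n}$, so $T^*\le t$ and $s_{T^*}^2\ge(\eta_*/\eta)s_t^2$. By (\ref{over}),
$$
2\sqrt2\ge\eta_*s_{T^*}\ge(\eta_*/\eta)^{3/2}\,\eta s_t .
$$
Hence $(d_n^*)^2\ge1/\eta_*\gtrsim(\log n)^{1/3}/\eta$ with probability tending to one. \qed

\subsection{An auxiliary lemma}
\begin{Lemma}\label{lem}
Suppose that Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}[$(a)$]
\item For every design and every $k\ge0$,
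\begin{equation}\label{tail}
\sum_{j>k}\widehat\mu_j\le c_K^2\sum_{j>k}\mu_j .
\end{equation}
For PDK and EDK, this implies $s_t\lesssim\sqrt{\kappa(\eta_t)}/n$ when $\eta_t\ge1/\mu_1$. For PDK, and for EDK with $p\ge1$, it also implies $\widehat\mu_j\lesssim\mu_j$ for all $j$.
\item For $1\le k\le n$, the event $\Omega_k=\{\widehat\mu_j\ge\mu_j/2\text{ for all }j\le k\}$ has probability at least $1-2k^2\exp\{-n/(8c_K^4k^2)\}$. On $\Omega_k$,
$$
n\sigma_{n,t}\ge\tfrac19\sqrt{\min\{k,\kappa(\eta_t)\}}\qquad\text{for all }t .
$$
With $\ell_n=\lfloor\sqrt n/\log n\rfloor$, almost surely $\Omega_{\ell_n}$ holds for all large $n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Cut the Mercer expansion after $k$ terms:
$$
\boldK=\Phi M\Phi^\top+R,\qquad \Phi=[\phi_j(x_i)/\sqrt n]_{i\le n,\,j\le k},\qquad M={\rm diag}(\mu_1,\dots,\mu_k).
$$
Here $R\succeq0$ and $\tr R\le c_K^2\sum_{j>k}\mu_j$. In particular, the ordered eigenvalues of $\boldK$ dominate those of $\Phi M\Phi^\top$.

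$(a)$ The matrix $\Phi M\Phi^\top$ has rank at most $k$, so $\sum_{j\le k}\widehat\mu_j\ge\tr\Phi M\Phi^\top=\tr\boldK-\tr R$. This is (\ref{tail}).

Both kernel classes satisfy $\sum_{j\ge i}\mu_j\le i\sum_{l\ge1}\mu_{li}\lesssim i\mu_i$. With $k=\kappa(\eta_t)\ge1$ we have $\eta_t\mu_{k+1}<1$, and so
$$
n^2s_t^2\le k+\eta_t\sum_{j>k}\widehat\mu_j\lesssim k+(k+1)\eta_t\mu_{k+1}\lesssim k .
$$
For PDK, (\ref{tail}) with $k=\lfloor j/2\rfloor$ gives $(j/2)\widehat\mu_j\lesssim(k+1)\mu_{k+1}\lesssim j\mu_j$. For EDK with $p\ge1$, the choice $k=j-1$ gives $\widehat\mu_j\lesssim\sum_{i\ge j}\mu_i\lesssim\mu_j$.

$(b)$ Each entry of $G=\Phi^\top\Phi$ is an average of $n$ independent variables in $[-c_K^2,c_K^2]$, and $\E G=I$. By Hoeffding's inequality \cite{Hoeffding}, such an average deviates from its mean by more than $b$ with probability at most $2\exp\{-nb^2/(2c_K^4)\}$. So, with the stated probability, all entries of $G-I$ are at most $1/(2k)$ in absolute value, and $G\succeq I/2$. The top $k$ eigenvalues of $\Phi M\Phi^\top$ are those of $M^{1/2}GM^{1/2}\succeq M/2$, so $\Omega_k$ holds.

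On $\Omega_k$, (\ref{filter}) gives $a_j\ge1-e^{-1/2}>1/3$ for $j\le\min\{k,\kappa(\eta_t)\}$, which bounds $\sigma_{n,t}$ from below. The last claim follows from the Borel--Cantelli lemma.
\end{proof}

\end{document}
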